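# Chaos and Feigenbaum cascades in periodic Ricker integrodifference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ricker integrodifference equation on a compact habitat is chaotic at all large growth rates, for every positive continuous dispersal kernel. For generic kernels, and for the Gauss and Laplace kernels on every interval, it has infinitely many complete period doubling cascades of stable solutions, each obeying Feigenbaum's scaling law. The kernels may vary periodically in time. They need not be close to finite rank, and no step is computer-assisted.

## 1 Introduction

Integrodifference equations (IDEs) describe populations that reproduce once per generation and then disperse over a habitat $\Omega$. The standard model with overcompensation combines Ricker growth with a dispersal kernel $k$:
$$u_{t+1}(x)=\alpha\int_\Omega k(x,y)\,u_t(y)e^{-u_t(y)}\,dy. \tag{1.1}$$
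Without space, this recursion is a textbook example of the period doubling route to chaos. Kot and Schaffer [15] saw period doublings in simulations of (1.1) in 1986, and further evidence followed in [2, 21]. Aarset and Pötzsche [1] gave criteria for verifying an individual bifurcation, and reported a cascade for the Gauss kernel on numerical grounds. A cascade, however, consists of infinitely many bifurcations and cannot be verified one step at a time.

This paper proves that chaos and complete cascades occur.

- **Chaos (Thm. 3.1).** For every positive continuous kernel, the equation has symbolic dynamics at all large $\alpha$. The lower bound for its entropy per generation tends to $\log 2$.
- **Feigenbaum cascades (Thm. 4.1).** Under a nondegeneracy condition $(N)$, every interval $[(1-\varepsilon)\hat\alpha,(1+\varepsilon)\hat\alpha]$ with large $\hat\alpha$ contains a complete cascade of exponentially stable periodic solutions. Its bifurcation values satisfy
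$$\lim_{n\to\infty}\frac{\alpha_n-\alpha_{n-1}}{\alpha_{n+1}-\alpha_n}=\delta=4.669\ldots$$
- **Kernels (Props. 5.1, 5.2 and Thm. 5.3).** Condition $(N)$ holds for an open and dense set of kernels on every connected habitat. It holds for the Gauss and Laplace kernels with any dispersal rate on any interval.
- **The primary branch (Thm. 5.5).** For a class of kernels that includes Gauss kernels on short intervals, the branch bifurcating from zero is connected to solutions of every period $2^n$.

### 1.1 Period doubling in integrodifference equations

Rigorous results have so far been of two kinds. For a separable kernel the IDE reduces to a map in low dimension, which can be analysed directly [3]. Otherwise, computer-assisted proofs give invariant sets, including chaotic ones, for individual kernels and parameter values [5, 6, 7]. Recently, one period doubling was validated for a Galerkin projection of a Kot–Schaffer model [13]. For finite-dimensional structured models, analytic proofs of chaos are given in [17]. We know of no earlier proof of an infinite cascade for an IDE that does not reduce to finite dimensions.

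Our mechanism is an outbreak, followed by a crash and a long recovery. At large $\alpha$, an outbreak leaves an exponentially small population. Recovery takes about $\alpha/\log\alpha$ generations, and during this time dispersal erases almost all spatial information. The return map is therefore nearly one-dimensional, even when the kernel is far from rank one.

Several ideas are borrowed. Long relaxation as a source of nearly one-dimensional maps is familiar from kicked oscillators [22], and rescaling to the quadratic family from homoclinic bifurcations [19]. Universality for scalar maps is due to Lanford [16], Eckmann and Wittwer [11] and Lyubich [18]. It was extended to dissipative maps in finite dimensions by Collet, Eckmann and Koch [4] and by de Carvalho, Lyubich and Martens [8]. Our Banach space version uses the change of variables from [8]. The index argument in Sect. 5.3 follows the approach of Yorke and Alligood [23] and Franks [12].

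### 1.2 Contents

Sect. 2 fixes the setting, and Sect. 3 establishes chaos. Sect. 4 contains the main result, which is proved by reducing a return map to the quadratic family. Sect. 5 verifies the hypothesis for concrete kernels and treats the primary branch. App. A proves the abstract cascade theorem used in Sect. 4.

### 1.3 Notation

The space $C(\Omega)$ carries the maximum norm. The letter $C$ denotes positive constants that do not depend on $\alpha$ and may change from line to line. We write $a\asymp b$ if $C^{-1}\le a/b\le C$, and $U\Subset V$ if $\overline U$ is a compact subset of $V$. The subscripts $s$ and $\alpha$ denote partial derivatives. A holomorphic map is called *real* if it maps real points to real points.

## 2 Periodic Ricker equations

Let $\Omega$ be a compact metric space. Let $\mu$ be a finite Borel measure that is positive on nonempty open sets. Our **standing assumption** is:

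$(H)$ The kernels $k_t:\Omega\times\Omega\to(0,\infty)$, $t\in\mathbb Z$, are continuous, and $k_{t+\theta}=k_t$ for some $\theta\in\mathbb N$.

With $g(z):=ze^{-z}$ and $K_tv:=\int_\Omega k_t(\cdot,y)v(y)\,d\mu(y)$, we study
$$\boxed{u_{t+1}=\alpha K_t\,g(u_t).}\tag{$\Delta_\alpha$}$$
As in [1], this covers habitats of any dimension, finitely many patches and Nyström discretizations. Seasonal or spatial variation of the growth rate is part of $k_t$. A competition term $e^{-b_t(y)u}$, with $b_t$ positive, continuous and periodic, is removed by the substitution $v_t=b_tu_t$.

### 2.1 The linear part

The Krein–Rutman theorem [9, Thm. 19.3] applies to $K_{\theta-1}\cdots K_0$. After rescaling $\alpha$, we may assume that this operator has spectral radius $1$. Then there are $\theta$-periodic sequences of positive functions $\varphi_t\in C(\Omega)$, and of measures $\psi_t$ with positive continuous $\mu$-densities, such that
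$$K_t\varphi_t=\varphi_{t+1},\qquad \psi_{t+1}K_t=\psi_t,\qquad\psi_t(\varphi_t)=1.$$
Moreover, for some $\rho\in(0,1)$,
$$\|K_{t+n-1}\cdots K_tv-\psi_t(v)\varphi_{t+n}\|\le C\rho^n\|v\|. \tag{2.1}$$

### 2.2 Cascades

A periodic orbit of an analytic family undergoes a *regular flip* if the following hold:

- $-1$ is an algebraically simple multiplier, and the remaining spectrum lies in the open unit disc.
- This multiplier crosses $-1$ with nonzero speed.
- The cubic normal form coefficient is nonzero, with the sign that makes the doubled orbit stable.

**Definition 2.1.** A *cascade* with base period $N$ consists of a strictly monotone sequence $\alpha_n\to\alpha_\infty$ and periodic orbits with two properties, for every $n\ge0$:

(a) At $\alpha_n$, an orbit of minimal period $2^nN$ undergoes a regular flip.

(b) The doubled orbit born there continues as an exponentially stable orbit over the whole open interval between $\alpha_n$ and $\alpha_{n+1}$. It ends in the flip at $\alpha_{n+1}$.

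It is a *Feigenbaum cascade* if $\delta^n(\alpha_\infty-\alpha_n)$ has a finite nonzero limit.

## 3 Chaos in periodic integrodifference equations

Let $\Sigma_q\subset\{0,1\}^{\mathbb Z}$ be the set of sequences with at most $q$ consecutive zeros.

**Theorem 3.1 (symbolic dynamics).** *Suppose $(H)$ and let $q\in\mathbb N$. For all sufficiently large $\alpha$ the following hold.*

*(a) For every $\sigma\in\Sigma_q$ there is a positive entire solution of $(\Delta_\alpha)$ with $\max u_t\le\frac12$ if $\sigma_t=0$ and $\min u_t\ge2$ if $\sigma_t=1$. If $\sigma$ has period $p\in\theta\mathbb N$, the solution can be chosen $p$-periodic.*

*(b) The period map $u_0\mapsto u_\theta$ has a compact invariant set on which its topological entropy is at least $\theta\frac q{q+1}\log2$.*

The limiting rate $\log 2$ is optimal, since a constant kernel gives a unimodal scalar map.

*Proof.* (I) Fix $x_0\in\Omega$. Let $S$ be the closed convex hull of the functions $k_t(\cdot,y)/k_t(x_0,y)$, for $t\in\mathbb Z$ and $y\in\Omega$. This set is compact, and its elements satisfy $\kappa^{-1}\le w\le\kappa$ for some $\kappa\ge1$. Put $A:=\log\alpha$. For $w\in S$ we have $\alpha K_tg(e^\ell w)=e^{\ell'}w'$, where $w'\in S$ and
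$$A+\ell-\kappa e^\ell-C\le\ell'\le A+\ell-\kappa^{-1}e^\ell+C. \tag{3.1}$$
With $b:=\log2\kappa$, define
$$I_0:=[b,\log(\kappa(2q+2)A)],\qquad I_i:=[-2iA,-b]\quad(1\le i\le q).$$
For large $A$, (3.1) gives the following for every $w\in S$. The left endpoint of $I_0$ is mapped above all these intervals, and its right endpoint below all of them. For $i\ge1$, the right endpoint of $I_i$ is mapped above $I_{i-1}$, and its left endpoint below $I_{i-1}$.

(II) Given $\sigma$, put $i_t:=\min\{i\ge0:\sigma_{t+i}=1\}$ and $e_t:=1-2\sigma_t$. Let $\operatorname{pr}_t$ be the nearest point projection onto $I_{i_t}$. On the compact convex set $\prod_t(I_{i_t}\times S)$, consider the continuous map
$$(\ell_t,w_t)_t\mapsto\big(\operatorname{pr}_t(\ell_t-e_t(\ell_t'-\ell_{t+1})),\,w_{t-1}'\big)_t .$$
Here $t$ ranges over $\mathbb Z$, or over $\mathbb Z/p\mathbb Z$ in the periodic case. The Schauder–Tychonoff theorem yields a fixed point. By (I), the map moves every endpoint inwards, so each $\ell_t$ is an interior point. Hence $\ell_t'=\ell_{t+1}$, and $u_t=e^{\ell_t}w_t$ proves (a).

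(III) Consider all entire solutions with $(\ell_t,w_t)\in I_{i_t}\times S$ for some $\sigma\in\Sigma_q$. Their values $u_0$ form a compact invariant set. The forward itinerary is a continuous factor map from this set onto the $\theta$-th power of the one-sided shift on $\Sigma_q$. Arbitrary words of length $q$, separated by single ones, are admissible. This proves (b). ∎

## 4 Feigenbaum cascades in periodic integrodifference equations

Define
$$\Gamma(s,x):=[K_0\,g(s\varphi_0)](x),\qquad \gamma(s):=\min_{x\in\Omega}\Gamma(s,x)\qquad(s>0).$$
A population $s\varphi_0$ produces the outbreak $\alpha\Gamma(s,\cdot)$. The next generation then has size about $e^{-\alpha\gamma(s)}$. The function $\gamma$ is positive and tends to zero at $0$ and $\infty$, so it attains a maximum. Our **nondegeneracy condition** is:

$(N)$ There is a local maximum $s^*$ of $\gamma$ such that $\Gamma_{ss}(s^*,x)<0$ for every $x$ with $\Gamma(s^*,x)=\gamma(s^*)$ and $\Gamma_s(s^*,x)=0$.

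**Theorem 4.1 (Feigenbaum cascades).** *Suppose $(H)$ and $(N)$, and let $\varepsilon>0$. For every sufficiently large $\hat\alpha$, the interval $[(1-\varepsilon)\hat\alpha,(1+\varepsilon)\hat\alpha]$ contains an increasing Feigenbaum cascade of positive periodic solutions of $(\Delta_\alpha)$. Its base period is a multiple of $\theta$ and satisfies $N\asymp\hat\alpha/\log\hat\alpha$.*

Stability refers to all perturbations in $C(\Omega)$. The proof rests on three lemmas.

**Lemma 4.2.** *Under $(N)$ there are a compact interval $I^*$ with $s^*$ in its interior, a compact set $\Omega^*\subseteq\Omega$ and constants $C_1,\eta>0$ such that, for $s\in I^*$,*
$$C_1\Gamma_s^2-\Gamma_{ss}>0\ \text{ on }\Omega^*,\qquad \Gamma\ge\gamma+\eta\ \text{ on }\Omega\setminus\Omega^*,\qquad\gamma(s)<\gamma(s^*)\ \text{ if }s\ne s^*.$$

*Proof.* For large $C_1$, the first inequality holds at $s=s^*$ on the compact set of minimizers. For small $\eta$, it then holds on $\Omega^*:=\{\Gamma(s^*,\cdot)\le\gamma(s^*)+3\eta\}$. The first two claims follow for a short interval $I^*$.

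The first inequality makes $e^{-C_1\Gamma(\cdot,x)}$ strictly convex on $I^*$ for $x\in\Omega^*$. The maximum of these functions is $e^{-C_1\gamma}$, which is therefore strictly convex as well. Its local minimum $s^*$ is thus strict and global on $I^*$. ∎

### 4.1 Crash and recovery

Put $j:=8\theta$. For complex-valued $v\in C(\Omega)$ and $\alpha\in\mathbb C\setminus\{0\}$, let $u$ be the solution with $u_{-j}=\alpha^{-j}v$. For $n\in\theta\mathbb N$, define
$$U(v,\alpha):=\alpha^{-1}u_1,\qquad W:=Ue^{-\alpha U},\qquad \Pi_n(v,\alpha):=\alpha^ju_{n-j}.$$
These maps are holomorphic. By periodicity, $\Pi_{n+n'}=\Pi_{n'}\circ\Pi_n$ for fixed $\alpha$.

**Lemma 4.3 (return after a crash).** *Let $v$ and $s\in\mathbb C$ range over bounded sets, and let $|\alpha|$ be large.*

*(a) $U$ is bounded, and $U(s\varphi_0,\alpha)=\Gamma(s,\cdot)+O(1/\alpha)$.*

*(b) If $\rho^n\le|\alpha|^{-j-1}$ and $|\alpha|^n\psi_1(|W|)\le C$, then*
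$$\Pi_n(v,\alpha)=\alpha^n\psi_1(W)\,\varphi_0+O(\alpha^{-j-1}).$$
*Moreover, $u_t=O(1/\alpha)$ for $-j\le t<0$ and for $2\le t\le n-j$.*

*Proof.* The sequence $y_t:=\alpha^{-t}u_t$ satisfies $y_{-j}=v$ and $y_{t+1}=K_t(y_te^{-u_t})$. Inductively, $u_t=O(1/\alpha)$ for $t<0$, and
$$u_0=K_{-1}\cdots K_{-j}v+O(1/\alpha).$$
Since $U=K_0g(u_0)$, this gives (a).

Next, $y_2=K_1W$. Hence $\psi_2(y_2)=\psi_1(W)$ and $\|y_2\|\le C\psi_1(|W|)\le C|\alpha|^{-n}$. Let $C_0\ge1$ bound all products of consecutive operators $K_t$. Suppose that $t\le n-j$ and that $\|y_i\|\le2C_0\|y_2\|$ for $2\le i<t$. Then $\|u_i\|\le C|\alpha|^{i-n}$ for these $i$, and variation of constants gives
$$\|y_t-K_{t-1}\cdots K_2y_2\|\le C\|y_2\|\sum_{i=2}^{t-1}\|u_i\|\le C|\alpha|^{-j-1}\|y_2\|.$$
So the assumed bound extends to $i=t$. Since $\Pi_n=\alpha^ny_{n-j}$, claim (b) follows from (2.1). ∎

The leading term in (b) defines the scalar maps
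$$f_n(s,\alpha):=\alpha^nZ(s,\alpha),\qquad Z(s,\alpha):=\psi_1\big(W(s\varphi_0,\alpha)\big).$$
Fix an interval $I=[s_-,s_+]$ with $0<s_-<s_+<\min\{1/\|\varphi_0\|,\min I^*\}$. On $I\times\Omega$ we have $\Gamma_s>0$. In particular, $\gamma$ is strictly increasing on $I$.

**Lemma 4.4.** *As $\alpha\to+\infty$, uniformly for $s\in I\cup I^*$,*
$$\log Z=-\alpha\gamma(s)+o(\alpha),\qquad Z_\alpha/Z=-\gamma(s)+o(1).$$
*Furthermore, $-Z_s/Z\asymp\alpha$ on $I$, and $Z_{ss}/Z\ge\alpha/C$ on $I^*$.*

*Proof.* Write $W=e^{-V}$ with $V=\alpha U-\log U$. Lemma 4.3(a) and Cauchy's estimates give
$$V=\alpha\Gamma+O(1),\quad V_s=\alpha\Gamma_s+O(1),\quad V_{ss}=\alpha\Gamma_{ss}+O(1),\quad V_\alpha=\Gamma+O(1/\alpha).$$
The function $\Gamma$ is uniformly continuous for these $s$, and balls of a fixed radius have $\psi_1$-measure bounded below. This yields the formula for $\log Z$.

Let $E$ denote expectation under the probability measure $e^{-V}\psi_1/Z$. For each $\eta'>0$, this measure gives the set $\{\Gamma\ge\gamma+\eta'\}$ exponentially small mass. The claims on first derivatives follow from $Z_\alpha/Z=-EV_\alpha$ and $Z_s/Z=-EV_s$. Finally,
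$$Z_{ss}/Z=E[V_s^2-V_{ss}]\ge\alpha\,E\big[\tfrac\alpha2\Gamma_s^2-\Gamma_{ss}\big]-C.$$
For $\alpha\ge2C_1$, Lemma 4.2 bounds the integrand below by a positive constant on $\Omega^*$. The complement of $\Omega^*$ has exponentially small mass. ∎

### 4.2 The return map

We combine one crash near the critical point of $Z$ with two crashes on its monotone part. The two additional crashes supply enough expansion to make the rescaled map quadratic in the limit.

*Proof of Thm. 4.1.* (I) *A critical cycle of the scalar maps.* By Lemmas 4.2 and 4.4, for large $\alpha$ the function $Z(\cdot,\alpha)$ is strictly convex on $I^*$. It has an interior minimum $s_0(\alpha)$, which depends continuously on $\alpha$ and tends to $s^*$.

Pick $\bar s\in(s_-,s_+)$. Decrease $\varepsilon$ so that
$$(1+\varepsilon)\gamma(s_-)<\gamma(\bar s)<(1-\varepsilon)\gamma(s_+).$$
Choose $n_0$ and $n_1=n_2$ in $\theta\mathbb N$ with
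$$n_0\log\hat\alpha=\gamma(s^*)\hat\alpha+o(\hat\alpha),\qquad n_1\log\hat\alpha=\gamma(\bar s)\hat\alpha+o(\hat\alpha).$$
Uniformly for $|\alpha-\hat\alpha|\le\varepsilon\hat\alpha/2$, Lemma 4.4 gives
$$\log f_{n_1}(s,\alpha)=\gamma(\bar s)\hat\alpha-\gamma(s)\alpha+o(\hat\alpha),\qquad \log f_{n_0}(s_0(\alpha),\alpha)=\gamma(s^*)(\hat\alpha-\alpha)+o(\hat\alpha).$$
Thus $f_{n_1}(\cdot,\alpha)$ maps $I$ monotonically onto an interval containing $I\cup I^*$. There are therefore continuous functions $s_1(\alpha),s_2(\alpha)\in I$ with $f_{n_1}(s_1,\alpha)=s_2$ and $f_{n_2}(s_2,\alpha)=s_0$. By the intermediate value theorem, $f_{n_0}(s_0,\alpha)=s_1$ at some value $\alpha=M$ in this range.

From now on $s_i:=s_i(M)$, with indices modulo $3$. Then $f_{n_i}(s_i,M)=s_{i+1}$.

(II) *Local coordinates.* Let $Y:=\ker\psi_0$, and let $B$ be the open unit ball of its complexification. For $|\xi|,|\beta|<1$ and $w\in B$, write
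$$v=(s_i+\xi/M)\varphi_0+M^{-j}w,\qquad\alpha=M+\beta.$$
By Lemma 4.3(a) and Cauchy's estimates, $U$ differs from $U(s_i\varphi_0,M)$ by $O(1/M)$. Hence $|W|\le C\,W(s_i\varphi_0,M)$ pointwise. Also $|\alpha|^{n_i}\le CM^{n_i}$, because $n_i\asymp M/\log M$. So Lemma 4.3(b) applies with $n=n_i$.

Setting $w=0$ changes $U$ by $O(M^{-j})$, and therefore changes $\alpha^{n_i}\psi_1(W)$ by $O(M^{1-j})$. In the corresponding coordinates at $s_{i+1}$, the map $\Pi_{n_i}$ thus reads
$$\xi'=MA_i(\xi,\beta)+O(M^{2-j}),\qquad w'=O(1/M). \tag{4.1}$$
Here $A_i(\xi,\beta):=f_{n_i}(s_i+\xi/M,M+\beta)-s_{i+1}$. These functions are holomorphic and bounded uniformly in $M$, and they vanish at the origin. Taylor expansion gives
$$A_0=b\xi^2+d\beta+O(|\xi|^3+|\xi\beta|+|\beta|^2),\qquad A_i=a_i\xi+O(|\xi|^2+|\beta|)\quad(i=1,2).$$
By Lemma 4.4, the coefficients satisfy
$$\frac1{CM}\le b\le C,\qquad -d=-s_1\Big(\frac{n_0}M+\frac{Z_\alpha}Z\Big)\asymp1,\qquad -a_1\asymp-a_2\asymp1.$$

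(III) *Rescaling.* Put $q:=M^3a_1a_2b$, so that $M^2/C\le q\le CM^3$. For $|z|,|c|<4$, set
$$\xi=\frac zq,\qquad\beta=\frac c{qM^3a_1a_2d}.$$
Apply (4.1) three times, using $j\ge8$ and $M^3/q^2\le C/M$. The successive first coordinates are
$$\xi_1=\frac{z^2+c+O(1/M)}{qM^2a_1a_2},\qquad \xi_2=\frac{z^2+c+O(1/M)}{qMa_2},\qquad \xi_3=\frac{z^2+c+O(1/M)}q .$$
All intermediate points lie in the domains of (II). With $N:=n_0+n_1+n_2$, the map $\Pi_N$ therefore takes the form
$$T_c(z,w)=(z^2+c,0)+O(1/M)\qquad(|z|,|c|<4,\ w\in B).$$
This family is real and holomorphic. For large $M$, Thm. A.1 gives it a decreasing Feigenbaum cascade with base period $1$. Since $c$ is a decreasing affine function of $\alpha$, the cascade is increasing in $\alpha$. It lies within $O(M^{-5})$ of $M$.

(IV) *Return to $(\Delta_\alpha)$.* The corresponding solutions are positive, because $v>0$ for real $z$ and $w$. During each of the three passages, the population is $O(1/M)$ except at two consecutive times. At the first of these it equals $s_i\varphi_0+O(1/M)$, and at the second it is $\asymp M$.

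Since $I$ is disjoint from $I^*$, the solution is close to $s^*\varphi_0$ exactly at the times $t\in N\mathbb Z$. Hence an orbit of $T_c$ with minimal period $2^n$ gives a solution with minimal period $2^nN$. Stability and regularity of flips are invariant under our changes of coordinates. ∎

## 5 Applications

We first rewrite $(N)$. Fix $s$ and $x$, put $z(y):=s\varphi_0(y)$, and integrate against $k_0(x,y)\,d\mu(y)$. Then
$$s\Gamma_s=\int(1-z)g(z),\qquad s^2\Gamma_{ss}=\int(z^2-2z)g(z). \tag{5.1}$$

### 5.1 General habitats

**Proposition 5.1 (moderate spatial variation).** *If $\max\varphi_0/\min\varphi_0<3+2\sqrt2$, then $(N)$ holds.*

In particular, this applies whenever $k_t(x,y)/k_t(x',y)\le5.8$ for all $t,x,x',y$.

*Proof.* Normalize $k_0(x,y)g(z(y))\,d\mu(y)$ to a probability measure. By (5.1), $\Gamma_s=0$ means that $z$ has mean $1$. In that case $\Gamma_{ss}$ has the sign of $\operatorname{Var}z-1$. With $R:=\max z/\min z$,
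$$\operatorname{Var}z\le(\max z-1)(1-\min z)\le\frac{(R-1)^2}{4R}<1.\qquad∎$$

**Proposition 5.2 (genericity).** *Let $\Omega$ be connected. Then $(N)$ holds on an open and dense subset of the positive kernels $(k_0,\dots,k_{\theta-1})$, in the uniform topology.*

*Proof.* The function $\varphi_0$, and hence $\Gamma$ with its $s$-derivatives, depends continuously on the kernels. Take $I^*$ and $\Omega^*$ from Lemma 4.2. After a small perturbation, $\gamma$ still has an interior maximum in $I^*$, the minimizers still lie in $\Omega^*$, and $C_1\Gamma_s^2-\Gamma_{ss}$ is still positive there. This proves openness.

For density we may assume that $\varphi_0$ is not constant, by Prop. 5.1. Then it takes infinitely many values. Let $s^*$ maximize $\gamma$. The functions $\varphi_0$, $\varphi_0e^{-s^*\varphi_0}$ and $\varphi_0^2e^{-s^*\varphi_0}$ are linearly independent. So there are $e_0,e_1\in C(\Omega)$ with $\int e_i\varphi_0\,d\mu=0$ such that $\omega_i(s):=\int e_i\,g(s\varphi_0)\,d\mu$ satisfy
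$$(\omega_0,\omega_0')(s^*)=(1,0),\qquad(\omega_1,\omega_1')(s^*)=(0,1).$$
Adding $\chi_0(x)e_0(y)+\chi_1(x)e_1(y)$ to $k_0$ leaves all $\varphi_t$ unchanged. It adds $\chi_0$ to $\Gamma(s^*,\cdot)$ and $\chi_1$ to $\Gamma_s(s^*,\cdot)$.

Limits of minimizers of $\Gamma(s^*\mp\tau,\cdot)$, as $\tau\downarrow0$, are minimizers of $\Gamma(s^*,\cdot)$ with $\pm\Gamma_s\ge0$. Since $\Omega$ has no isolated points, for every $\eta>0$ there are distinct points $x_\pm$ with
$$\Gamma(s^*,x_\pm)\le\gamma(s^*)+\eta,\qquad\pm\Gamma_s(s^*,x_\pm)\ge-\eta.$$
Define $\chi_0$ by
$$\Gamma(s^*,\cdot)+\chi_0=\max\{\Gamma(s^*,\cdot),\gamma(s^*)+\eta\}+\eta\operatorname{dist}(\cdot,\{x_-,x_+\}),$$
and choose $\chi_1$ with $\chi_1(x_\pm)=\pm2\eta$ and $\|\chi_1\|=2\eta$. The perturbation has size $O(\eta)$. After it, $x_\pm$ are the only minimizers at $s^*$, and their slopes are nonzero and of opposite signs. Hence $s^*$ is a local maximum of the new $\gamma$, and $(N)$ holds. ∎

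### 5.2 Gauss and Laplace kernels

For the rest of this section, $\Omega=[-l,l]$ carries the Lebesgue measure and $L:=2l$.

**Theorem 5.3 (standard kernels).** *Let $k_t(x,y)=\beta_tk(x-y)$, where $(\beta_t)$ is positive and periodic, and*
$$k(x)=\tfrac a{\sqrt\pi}e^{-a^2x^2}\qquad\text{or}\qquad k(x)=\tfrac a2e^{-a|x|}.$$
*Then $(N)$ holds for all $a,L>0$. Consequently, Thms. 3.1 and 4.1 both apply.*

*Proof.* Let $(\lambda,\varphi)$ be the principal eigenpair of the operator $K$ with kernel $k(x-y)$ on $\Omega$. Up to constant factors in $s$ and $\Gamma$, we have $\Gamma(s,\cdot)=Kg(s\varphi)$.

Convolution preserves log-concavity [20], and $\varphi$ is a multiple of $\lim\lambda^{-n}K^n1$. So $\varphi$ is even and log-concave. It is also nonconstant and analytic in $(-l,l)$. Hence $(\log\varphi)'$ is negative and nonincreasing on $(0,l]$.

We show that only $0$ and $\pm l$ can be minimizers, and that $\Gamma_s=0$ implies $\Gamma_{ss}<0$ at these points.

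(I) *Location of the minimizers.* Extend $g(s\varphi)$ by zero to a function $v$ on $\mathbb R$. For every $\tau>0$, the function $v-\tau$ has at most four sign changes. Both kernels are Pólya frequency densities, so convolution with them does not increase the number of sign changes [14]. Thus $k*v-\tau$ has at most four sign changes.

The function $k*v$ is even and decays at infinity. It is analytic and nonconstant in $(-l,l)$; for the Laplace kernel, use $(k*v)''=a^2(k*v-v)$ and $(k*v)'(l)=-a(k*v)(l)$. A minimizer in $(0,l)$ would therefore be a strict local minimum. For $\tau$ slightly above its value there would be six sign changes, which is impossible.

(II) *The centre.* The image of $k(y)\,dy$ under $y\mapsto r=\log\varphi(y)$ has the density $2k(y)/|(\log\varphi)'(y)|$, which is nondecreasing in $r$. It is therefore a superposition, with some positive measure $\nu$, of Lebesgue measures on intervals $[r,\log\varphi(0)]$.

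Put $z_0:=s\varphi(0)$, $z:=se^r$ and $D:=s\partial_s$. Integrating over each of these intervals gives, at $x=0$,
$$D\Gamma=\int\big(g(z_0)-g(z)\big)\,d\nu,\qquad D^2\Gamma=\int\big((1-z_0)g(z_0)-(1-z)g(z)\big)\,d\nu.$$
If $D\Gamma=0$, then $s^2\Gamma_{ss}=D^2\Gamma=\int(z-z_0)g(z)\,d\nu<0$.

(III) *The boundary.* Let $E$ denote expectation under the probability measure proportional to $k(l-y)\,dy$ on $\Omega$. Put $z:=s\varphi(y)$ and $b:=s\varphi(l)=\min z$. Since $\lambda\le2\int_0^lk\le2\int_0^{2l}k$, the eigenvalue equation at $x=l$ gives
$$Ez\le2b.$$
Suppose that $\Gamma_s(s,l)=0$. By (5.1), $b<1$. Moreover, for every $\tau\in\mathbb R$, the number $\Gamma_{ss}(s,l)$ has the sign of
$$E\big[g(z)\big(z^2-2z+\tau(1-z)\big)\big].$$
We take $\tau=-\frac32$ or $\tau=\frac32$ and use the elementary inequalities
$$g(z)(z+1)(z-\tfrac32)<0.7\max\{-z,\,z-\tfrac43\}\qquad(z>0), \tag{5.2}$$
$$g(z)(z-\tfrac12)(z-3)<0.15\max\{-z,\,z-2\}\qquad(z\ge\tfrac23). \tag{5.3}$$
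To check them, divide the left side by the maximum on the right. In (5.2), the quotient exceeds $0.71$ for $z<\frac43$ and stays below $0.64$ for $z>\frac43$. In (5.3), it exceeds $0.19$ for $z<2$ and stays below $0.13$ for $z>2$. Both lower extremes occur at $z=\frac23$, and the upper ones near $z=2.25$ and $z=4.05$.

If $b\le\frac23$, the maximum in (5.2) is at most $z-2b$ for all $z\ge b$. If $\frac23<b<1$, the same is true in (5.3). Taking expectations and using $Ez\le2b$ gives $\Gamma_{ss}(s,l)<0$. ∎

### 5.3 The primary branch

Now let $\theta=1$ and take the kernel $k(x-y)$, where $k\in C^2(\mathbb R)$ is positive and even. Assume that
$$k'(x-y)+k'(x+y)<0\qquad\text{for }0<x\le l,\ 0\le y\le l. \tag{5.4}$$
For the Gauss kernel this means $y\tanh(2a^2xy)<x$, which holds if $aL\le\sqrt2$.

We work with even functions, regarded as functions on $[0,l]$. The kernel then becomes $\tilde k(x,y):=k(x-y)+k(x+y)$. Write $F_\alpha$ for the right-hand side of $(\Delta_\alpha)$.

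A positive $p$-periodic solution satisfies $\min u_t=s_t:=u_t(l)$ and $\max u_t\le\kappa s_t$, with a fixed $\kappa$. Applying $\psi_0$ to the equation over one period yields
$$\kappa^{-1}p\log\alpha\le\sum_{t=0}^{p-1}s_t\le p\log\alpha. \tag{5.5}$$

**Lemma 5.4.** *Fix $p\in\mathbb N$. For large $\alpha$, every positive even $p$-periodic solution is hyperbolic with Morse index $1$ in the space of even functions.*

*Proof.* (I) Put $A:=\log\alpha$. From $s_{t+1}\ge C^{-1}\alpha s_te^{-\kappa s_t}$ and (5.5), each time $t$ is either *high*, meaning $s_t\asymp A$, or *low*, meaning $s_t\le\alpha^{-1/2}$. By (5.5), at least one time is high.

The profile $u_t/s_t$ is an average of the functions $\tilde k(\cdot,y)/\tilde k(l,y)$. It is therefore bounded in $C^1$, and by (5.4),
$$u_t(x)/s_t-1\asymp l-x. \tag{5.6}$$

(II) For perturbations of the form $u_th_t$, the variational equation is
$$h_{t+1}(x)=\int(1-u_t)h_t\,d\pi_{t,x}.$$
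Here $\pi_{t,x}$ is the probability measure proportional to $\tilde k(x,y)g(u_t(y))\,dy$. The derivative $h_{t+1}'(x)$ is the covariance of $(1-u_t)h_t$ and $\partial_x\log\tilde k(x,\cdot)$ under $\pi_{t,x}$. These operators map $C$ into $C^1$, so we may compute the multipliers in $C^1[0,l]$.

At a high time, (5.6) gives $\int(l-y)^i\,d\pi_{t,x}=O(A^{-i})$ for $i=1,2$. Also, $(1-u_t)h_t$ has Lipschitz constant $O(A)\|h_t\|_{C^1}$. In the coordinates $(h(l),A^{1/2}h')$, one step therefore has the block form
$$\begin{pmatrix}-s_t+O(1)&O(A^{-1/2})\\O(A^{-1/2})&O(A^{-1})\end{pmatrix}\ \text{ (high)},\qquad\begin{pmatrix}1+o(1)&O(A^{-1/2})\\O(A^{-1/2})&O(1)\end{pmatrix}\ \text{ (low)}.$$

(III) First drop the off-diagonal blocks. The resulting system has exactly one unstable multiplier. For $|\zeta|=1$, its inhomogeneous problem with boundary condition $h_p=\zeta h_0$ is uniquely solvable, with a bound independent of $A$ and $\zeta$: solve the first component backwards and the second forwards.

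Unique solvability persists when the off-diagonal blocks are restored with a factor in $[0,1]$. So no multiplier meets the unit circle along this homotopy, and the Morse index remains $1$. ∎

**Theorem 5.5 (all periods $2^n$ on the primary continuum).** *Suppose (5.4) and let $n\ge1$. Consider the set of pairs $(u,\alpha)$ with $u$ positive and even and $F_\alpha^{2^n}(u)=u$. Its connected component containing the branch that bifurcates from $(0,1)$ contains a point of minimal period $2^n$.*

*Proof.* Put $p:=2^{n-1}$, and suppose that every point of the component is fixed by $F^p_\alpha$.

By (5.5), positive $2p$-periodic solutions tend to zero as $\alpha\downarrow1$. Apply the transcritical bifurcation result of [1, Sect. 5.2] with period $2p$. For $\alpha_1>1$ close to $1$, the only such solution is then the exponentially stable fixed point on the primary branch. Its fixed point index for $F^{2p}_{\alpha_1}$ is $+1$.

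Choose $\alpha_2$ so large that Lemma 5.4 applies to the periods $p$ and $2p$. By (5.5), the positive even fixed points of $F_\alpha^{2p}$ with $\alpha\in[\alpha_1,\alpha_2]$ form a compact set. Only finitely many of them lie over $\alpha_2$.

Let $\mathcal C$ be the component of this compact set through the point over $\alpha_1$. In a compact metric space, a component is the intersection of its open and closed neighbourhoods. So $\mathcal C$ has such a neighbourhood containing no further points over $\alpha_2$. By homotopy invariance of the Leray–Schauder index, the indices of the points of $\mathcal C$ over $\alpha_2$ add up to $1$.

At each of these points, $DF_{\alpha_2}^p$ has exactly one unstable eigenvalue. It is simple and hence real, so its square exceeds $1$. The index for $F^{2p}_{\alpha_2}$ is therefore $-1$, a contradiction. ∎

## 6 Concluding remarks and perspectives

No positive dispersal kernel can prevent chaotic solutions at large growth rates, and Feigenbaum's constant appears in the model for generic kernels. The following questions are not settled here.

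- The cascades of Thm. 4.1 occupy narrow windows at large $\alpha$ and have long base periods. They are not the cascade computed in [1] at moderate $\alpha$. Thm. 5.5 does concern the primary branch, but it asserts neither stability nor scaling. The example $aL=2$ of [1] is covered by Thms. 3.1 and 4.1, but not by Thm. 5.5.
- Condition $(N)$ can fail, and the constant in Prop. 5.1 is optimal. Take two patches and $k(x,y)=\varphi(x)$, where $\varphi$ has the values $2\pm\sqrt2$. Choose the weights so that $\Gamma_s=0$ at $s=1$. The IDE then reduces to a scalar map whose only critical point is quartic, and a different scaling constant is to be expected.
- We have not shown that the chaotic sets are attracting. The form of $T_c$ suggests strange attractors for a set of growth rates of positive measure. A proof would require parameter exclusion in infinite dimensions.

## A Abstract cascades in Banach spaces

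Let $Y$ be a real Banach space, and let $B$ be the open unit ball of its complexification $Y_{\mathbb C}$. Write $\pi_1,\pi_2$ for the projections of $\mathbb C\times Y_{\mathbb C}$, and $P_c(z):=z^2+c$.

**Theorem A.1 (abstract Feigenbaum cascade).** *There is an $\varepsilon>0$ with the following property. Let $T_c(z,w)\in\mathbb C\times Y_{\mathbb C}$ be real and holomorphic for $|z|,|c|<4$ and $w\in B$, with*
$$\|T_c(z,w)-(P_c(z),0)\|\le\varepsilon.$$
*Then the real family $T_c$ has a decreasing Feigenbaum cascade with base period $1$.*

We first state the scalar theory that is needed. Call $f$ *normalized* if $f(z)=f(0)+z^2+O(z^3)$. For $p=2^n$, the doubling operator satisfies
$$\mathcal R^nf(z)=\lambda^{-1}f^p(\lambda z),\qquad\lambda=1/(f^{p-1})'(f(0)).$$
A *quadratic-like* map is a proper holomorphic map of degree two between topological discs $V_0\Subset V_0'$. Such a map has at most one nonrepelling cycle [10].

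$(R_1)$ The operator $\mathcal R$ has a real fixed point $f_*$, which is quadratic-like on a disc $V_0$. There are $m\in\mathbb N$ and a real-symmetric domain $V\Subset V_0$ containing the filled Julia set, such that $f_*^i(\lambda V_0)\Subset V$ for $0\le i<2^m$. Here $\lambda$ is the scaling factor of $\mathcal R^m$ at $f_*$. On the bounded normalized holomorphic functions on $V$, the operator $\mathcal R^m$ is holomorphic near $f_*$. Its derivative there has the simple eigenvalue $\delta^m$, and the remaining spectrum lies in the open unit disc.

$(R_2)$ The local unstable manifold is a real holomorphic curve $a\mapsto h_a$ with $h_0=f_*$ and $\mathcal Rh_a=h_{\delta a}$. With $c_F$ the Feigenbaum parameter, $\mathcal R^nP_{c_F+\delta^{-n}a}\to h_a$ uniformly near $\overline{V_0}$, for small $|a|$.

$(R_3)$ The family $P_c$ has a cascade with base period $1$ decreasing to $c_F$. Its flips are the only cycles with multiplier $-1$ for real $c>c_F$. The family $h_a$ has a cascade whose flip of period $2^k$ lies at $a_k=a_*\delta^{-k}$ for all large $k$, where $a_*>0$.

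These facts come from Lyubich's Hyperbolicity and Universality Theorems [18], which include the transversality of both families to the real hybrid classes, together with the straightening theory of [10]. See also [11, 16], and [8] for the formulation on a fixed domain.

Call a normalized map $f$ on a domain $D$ *$p$-admissible* if $\lambda\overline V\subset D$ and there is a domain $Q$ such that:

- $f^i(Q)\Subset D$ for $0\le i\le p-2$;
- $f^{p-1}$ is univalent near $\overline Q$;
- $f(\lambda\overline V)\subset Q$ and $\lambda\overline V\subset f^{p-1}(Q)$.

This is an open condition. If $\mathcal R^nf$ is quadratic-like on $V_0$, then counting degrees shows that $f^{p-1}$ is univalent on $f(\lambda V_0)$. Take $Q=f(\lambda V_1)$ with $V_1$ slightly smaller than $V_0$. By $(R_1)$, the map $f_*$ is then $2^m$-admissible on $V$.

In the same way, $(R_2)$ shows that $P_{c_F+\delta^{-n}a}$ is $2^n$-admissible on $\{|z|<4\}$, for large $n$ and small $|a|$. The orbits concerned stay in $\{|z|\le3\}$, since they would otherwise escape.

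For a map $T$ on $D\times B$, put $\omega(T):=\sup\|T(z,w)-T(z,0)\|$.

**Lemma A.2 (renormalization).** *Let $f$ be $p$-admissible on $D$, where $p=2^n\ge2$. Let $T$ be holomorphic on $D\times B$ with*
$$|\pi_1T-f|\le\epsilon,\qquad\omega(T)\le\epsilon,\qquad\|\pi_2T\|\le\tfrac12 .$$
*For small $\epsilon$, a restriction of $T^p$ is holomorphically conjugate to a map $\tilde T$ on $V\times B$. The function $\pi_1\tilde T(\cdot,0)$ is normalized, and*
$$|\pi_1\tilde T-\mathcal R^nf|\le C\epsilon,\qquad\omega(\tilde T)\le C\epsilon^2,\qquad\sup\|\pi_2\tilde T\|\le\sup\|\pi_2T\|.$$
*The constants are locally uniform in $f$. The construction preserves reality and holomorphic dependence on parameters.*

*Proof.* Following [8], put $H(z,w):=(\pi_1T^{p-1}(z,w),w)$. Its first component is $f^{p-1}(z)+O(\epsilon)$. By Rouché's theorem, $H$ is biholomorphic on $Q\times B$. Its image contains $D'\times B$, where $D'\Subset D$ is a fixed neighbourhood of $\lambda\overline V$ with $f(\overline{D'})\subset Q$.

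For $(\zeta,w)\in D'\times B$ we have $T^{p-1}H^{-1}(\zeta,w)=(\zeta,w')$, with $\|w'\|\le\frac12$. Hence $G:=HT^pH^{-1}$ satisfies
$$G(\zeta,w)=H(T(\zeta,w')),\qquad\pi_1G=f^p(\zeta)+O(\epsilon).$$
Replacing $w$ by $0$ changes $\pi_1H^{-1}$ by $O(\epsilon)$, and therefore changes $w'$ by $O(\epsilon)$. Cauchy's estimate gives $\|D_wT\|\le2\epsilon$ on $\{\|w\|\le\frac12\}$. So $T(\zeta,w')$, and with it $G$, changes by only $O(\epsilon^2)$.

Finally, a unique affine substitution $\zeta=\lambda z+O(\epsilon)$ normalizes $\pi_1G(\cdot,0)$. It defines $\tilde T$. The values of $\pi_2\tilde T$ are values of $\pi_2T$. The inverse branch and the affine map are locally unique, which gives the last assertion. ∎

**Lemma A.3 (persistence).** *Consider finitely many consecutive flips of a cascade of a real holomorphic scalar family $f_a$, with the branches between them. This piece of the cascade persists for every real holomorphic family uniformly close to $(f_a(z),0)$. The perturbed flips tend to the original ones with the perturbation. In a fixed neighbourhood of each original flip, the perturbed flip is the only orbit of that period with multiplier $-1$.*

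*Proof.* By Cauchy's estimates, the families are $C^4$-close on smaller domains. The unperturbed multipliers are those of $f_a$ together with $0$.

Near a flip, the implicit function theorem continues the orbit and its simple multiplier. This multiplier crosses $-1$ exactly once, with nonzero speed, and the cubic coefficient keeps its sign. The Lyapunov–Schmidt equation for the doubled orbit, divided by the amplitude, depends continuously on the family in $C^2$. So the doubled branch exists, is unique and is stable in a neighbourhood independent of the perturbation.

Outside these neighbourhoods, the branches are compact and hyperbolic. The implicit function theorem continues them there. ∎

*Proof of Thm. A.1.* Near $f_*$, write normalized maps as $h_a+b$, with $b$ in the stable subspace, equipped with an adapted norm. By $(R_1)$ there are $r>0$ and $\vartheta\in(\frac12,1)$ such that, for $|a|,\|b\|\le r$,
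$$\mathcal R^m(h_a+b)=h_{a'}+b',\qquad|a'-\delta^ma|\le C\|b\|,\qquad\|b'\|\le\vartheta\|b\|.$$
Take $r$ so small that $(R_2)$ and admissibility hold for $|a|\le2r$. Fix $k\ge1$ in the range of $(R_3)$, with $a_k<r/4$. We then choose $\eta$ small, $n_0$ large and $\varepsilon$ small, in this order.

(I) *Renormalized families.* Apply Lemma A.2 with $p=2^{n_0}$ to $T_c$, where $c=c_F+\delta^{-n_0}a$ and $|a|<2r$. By $(R_2)$ and Rouché's theorem, the unstable coordinate of the result can serve as the parameter, on the disc of radius $r$.

We obtain a real holomorphic substitution $c=\chi(a)$, with $\chi'>0$ on $[-r/2,r/2]$, and a family $T_{0,a}$. For $n=0$ this family satisfies
$$\pi_1T_{n,a}(\cdot,0)=h_a+b_n(a),\qquad\|\pi_2T_{n,a}\|\le\varepsilon\qquad(|a|<r). \tag{A.1}$$
Put $\beta_n:=\sup_a\|b_n(a)\|$, $\omega_n:=\sup_a\omega(T_{n,a})$ and $e_n:=\beta_n+\omega_n$. Our choices give $\beta_0\le\eta$ and $\omega_0\le\eta^2$.

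Given $T_{n,a}$, apply Lemma A.2 with $p=2^m$ and $f=h_a+b_n(a)$. The new unstable coordinate is $\delta^ma+O(e_n)$. By Rouché's theorem it has a real holomorphic inverse $\iota_n$ on $\{|a|<r\}$, and
$$\iota_n(a)=\delta^{-m}a+O(e_n),\qquad\delta^m\iota_n'(a)=1+O(e_n)\qquad(|a|\le r/2). \tag{A.2}$$
Let $T_{n+1,a}$ be the renormalization of $T_{n,\iota_n(a)}$. It satisfies (A.1), with
$$\beta_{n+1}\le\vartheta\beta_n+C\omega_n,\qquad\omega_{n+1}\le C\omega_n^2.$$
For small $\eta$ the induction continues indefinitely, and $e_n\le3\eta\vartheta^n$.

(II) *The cascade.* Every family $T_{n,a}$ is within $C\eta+\varepsilon$ of $(h_a(z),0)$. By Lemma A.3, it has a piece of a cascade with flips of period $2^i$ at parameters $a_{n,i}$ near $a_i$, for $k\le i\le k+m$.

Consider the flip of $T_{n+1}$ with period $2^k$. Through the conjugacy, it gives a regular flip of $T_n$ with minimal period $2^{k+m}$, at a parameter close to $\delta^{-m}a_k=a_{k+m}$. Its orbit is close to the cycle of $h_{a_{k+m}}$ obtained by rescaling the flip cycle of $h_{a_k}$. That cycle has multiplier $-1$, so it is the unique nonrepelling cycle of $h_{a_{k+m}}$. By the uniqueness in Lemma A.3, the first flip at level $n+1$ is therefore the last flip at level $n$.

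For small $\varepsilon$, Lemma A.3 also gives $T_c$ a piece of a cascade with flips of periods $1,2,\dots,2^{n_0+k}$. As $\varepsilon\to0$, the first flip at level $0$ converges to a flip of $P_c$ with period $2^{n_0+k}$ and $c>c_F$. By $(R_3)$ and uniqueness, it coincides with the last flip of this initial piece. All the pieces thus join to form one decreasing cascade.

(III) *Scaling.* We have $\pi_1T_{n,a}\to h_a$. Also $D_wT_{n,a}\to0$ along the flip orbits, since these lie in $\{\|w\|\le\frac12\}$. So every limit point of the flips at $a_{n,i}$ yields a cycle of $h_a$ with multiplier $-1$. Local uniqueness gives $a_{n,i}\to a_i$ as $n\to\infty$.

By (A.2), each $\iota_n$ contracts $[-r/2,r/2]$ into itself by a factor at most $\frac12$. Hence the limits
$$x_n:=\lim_{\nu\to\infty}\iota_n\circ\dots\circ\iota_\nu(0)$$
exist. They satisfy $x_n=\iota_n(x_{n+1})$ and $x_n\to0$.

Put $J_n:=\iota_0\circ\dots\circ\iota_{n-1}$. The chain rule, (A.2) and $\sum e_n<\infty$ give, uniformly on $[-r/2,r/2]$,
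$$\delta^{mn}J_n'\to\Lambda:=\prod_{\nu\ge0}\delta^m\iota_\nu'(x_{\nu+1})>0.$$
Since $J_n(x_n)=x_0$, it follows that $\delta^{mn}(J_n(a_{n,i})-x_0)\to\Lambda a_*\delta^{-i}$.

The flip of $T_c$ with period $2^\nu$, where $\nu=n_0+mn+i$, lies at $c_\nu=\chi(J_n(a_{n,i}))$. Therefore
$$\delta^\nu\big(c_\nu-\chi(x_0)\big)\to\delta^{n_0}\chi'(x_0)\Lambda a_*>0.\qquad∎$$
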